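\documentclass[pra,aps,onecolumn,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Doppler restoration of the $U(1)$ symmetry of atomic self-organization\\ in singly pumped multimode cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gouy phase shifts in a multimode Fabry-P\'erot cavity produce a nonlocal interaction that pins the phase of a self-organized atomic density wave. The established remedy uses two pumps, which cancel this interaction at the cavity midplane and to lowest order in the atom-light coupling. We show that multiple scattering reduces the resulting $U(1)$ symmetry to $\mathbb{Z}_4$. More generally, $K$ pump frequencies give a gas at rest at most a $\mathbb{Z}_{2K}$ symmetry, and this bound is attained. We then show that one pump suffices if the gas moves uniformly along the cavity axis. Above a critical velocity, equal to the recoil velocity for an ideal gas, the density wave appears at threshold with a free phase. Beyond threshold, we prove that the remaining symmetry breaking in the slow dynamics is exponentially small in the velocity. This holds to all orders in the dispersive coupling, for any position and size of the cloud, and for arbitrary mode profiles and splittings. The bound is derived both for the Gross-Pitaevskii equation and for an $N$-atom master equation, without truncating the atomic momentum states.
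\end{abstract}

\maketitle

\section{Introduction}

A transversely pumped gas in an optical cavity forms a density wave once the pump exceeds a threshold~\cite{Domokos,Baumann,Review}. In a multimode cavity the photon-mediated interaction is short ranged~\cite{Vaidya}, so this wave can deform and may support liquid crystalline order~\cite{Gopalakrishnan}. Such elasticity also requires the wave to be free to slide. That $U(1)$ symmetry is built into a ring resonator~\cite{Ring}. In a Fabry-P\'erot resonator it is broken by the mirrors, which fix the nodes of the light.

Guo \emph{et al.}~\cite{Guo2019} showed that, in a confocal cavity, the symmetry breaking resides in a nonlocal interaction generated by Gouy phase shifts. With one pump the symmetry emerges only at special radii, and they found that imperfections confine these radii to the midplane. They proposed to cancel the nonlocal interaction with a second pump one free spectral range (FSR) away. This scheme was later used to observe phonons~\cite{Guo2021}, and to our knowledge it is the best available for these cavities. Its derivation omits the scattering of light between cavity modes, a process known to spoil the analogous symmetry of two crossed cavities~\cite{Leonard,Lang}. It also requires the two mode families to be in quadrature, which holds only at the midplane.

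In this paper we first find the limit of all such multifrequency schemes. We then go beyond that limit with a single pump, by translating the gas at a velocity $v$ along the cavity axis. In the frame of the gas the local interaction is unchanged, while every symmetry-breaking term oscillates at a multiple of the Doppler frequency $2kv$.

Several earlier ideas bear on this proposal. Self-organization of moving thermal gases was studied in Refs.~\cite{Black,Griesser}. The closest precedent is that of Luo \emph{et al.}~\cite{Luo}, who used the Doppler shift of falling atoms to obtain a momentum-exchange interaction between two momentum states in a longitudinally driven standing-wave mode. There the momentum-nonconserving terms are dropped perturbatively. The link between time translation and the phase of a sliding density wave is familiar from Ref.~\cite{Balents}. Exponentially accurate averaging is known for finite-dimensional systems~\cite{Neishtadt} and for lattice systems with bounded local interactions~\cite{Abanin}. Stretched-exponential bounds are known for partial differential equations with spatially very smooth data~\cite{Matthies}. Our bound needs analyticity only in the time dependence of the controls, and it uses the complex-time reasoning familiar from adiabatic invariants~\cite{Landau}.

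Section~\ref{model} introduces the model and defines the symmetry. Section~\ref{rest} derives the sharp $\mathbb{Z}_{2K}$ limit for a gas at rest. Section~\ref{threshold} solves the threshold problem for a moving gas, and Sec.~\ref{above} proves the exponential bound for the nonlinear dynamics. Section~\ref{experiment} discusses experimental scales and limitations. One technical step is given in the Appendix.

\section{Cavity-mediated interaction to all orders}
\label{model}

We use the model of Ref.~\cite{Guo2019}, with $\hbar=1$. The cavity axis is $\hat z$, the optical wavenumber is $k$, and the recoil frequency is $\omega_r=k^2/2m$. The light field is
\be
\phi(\x)=\Omega f(\x)+g_0\sum_\mu\alpha_\mu\Phi_\mu(\x),\qquad
\Phi_\mu(\x)=\Re\big[u_\mu(\x)e^{i(kz+\theta)}\big].
\label{field}
\ee
Here $f$ is the real pump profile, equal to $\cos kx$ for a wide beam. The phase $\theta$ gives the position of the cavity standing wave relative to the atomic trap. The envelopes $u_\mu$ contain the transverse profiles, Gouy phases, wavefront curvature and any aberrations. We keep a finite but arbitrarily large set of modes, with arbitrary detunings $\Delta_\mu$ and field decay rate $\kappa>0$.

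Let $n=N|\psi|^2$ be the atomic density and $\Delta_a$ the atomic detuning. Adiabatic elimination of the cavity gives
\be
\alpha=(\Delta+i\kappa-S)^{-1}J,\qquad
S_{\mu\mu'}=\frac{g_0^2}{\Delta_a}\int n\,\Phi_\mu\Phi_{\mu'},\qquad
J_\mu=\frac{g_0\Omega}{\Delta_a}\int n f\Phi_\mu,
\label{alpha}
\ee
where $\Delta=\mathrm{diag}(\Delta_\mu)$. The matrix $S$ describes dispersive shifts and scattering between modes, and we retain it exactly. Since $\Delta-S$ is real and symmetric, the inverse in Eq.~\eqref{alpha} has norm at most $1/\kappa$. The condensate obeys
\be
i\partial_t\psi=\big(H_0+U|\psi|^2+V_p+W[\theta;n]\big)\psi,\qquad W=|\phi|^2/\Delta_a .
\label{GP}
\ee
Here $H_0=-\nabla^2/2m+V$ contains a bounded trap potential $V$, measured from the chemical potential. The potential $V_p$ is an optional seed or probe.

Equations~\eqref{field} and \eqref{alpha} are equivalent to
\be
\phi(\x)=\Omega f(\x)+\frac1{\Delta_a}\int d\x'\,G(\x,\x')n(\x')\phi(\x'),\qquad
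G(\x,\x')=g_0^2\sum_\mu\frac{\Phi_\mu(\x)\Phi_\mu(\x')}{\Delta_\mu+i\kappa}.
\label{dyson}
\ee
The Green's function splits as $G=G_{\rm loc}+G_{\rm non}$, where
\begin{align}
G_{\rm loc}&=\frac{g_0^2}{2}\sum_\mu\frac{\Re[u_\mu(\x)u_\mu^*(\x')e^{ik(z-z')}]}{\Delta_\mu+i\kappa},\nonumber\\
G_{\rm non}&=\frac{g_0^2}{2}\sum_\mu\frac{\Re[u_\mu(\x)u_\mu(\x')e^{ik(z+z')+2i\theta}]}{\Delta_\mu+i\kappa}.
\label{split}
\end{align}
For a thin cloud the Gouy phases cancel in the first sum and add in the second. These are the local and nonlocal interactions of Ref.~\cite{Guo2019}.

Sliding the density wave by a distance $d$, with the trap and envelopes held fixed, is equivalent to $\theta\to\theta+kd$. The $U(1)$ symmetry of Refs.~\cite{Guo2019,Guo2021} therefore means that the atomic dynamics is independent of $\theta$. The shift $\theta\to\theta+\pi$ always leaves $G$ unchanged, and gives the usual $\mathbb{Z}_2$ symmetry.

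\section{Breaking of $U(1)$ symmetry for a gas at rest}
\label{rest}

\subsection{Arbitrary pump frequencies}

Consider $K$ pumps, each with its own power, profile, atomic detuning and cavity spectrum. Their beat notes are fast, so their potentials add. The symmetry group consists of the shifts $\delta$, modulo $2\pi$, for which $W[\theta+\delta;n]=W[\theta;n]$ for all $\theta$ and all densities $n$ in the region occupied by the gas.

The mode functions are continuous, so we may test this condition on the limiting density $n=N_0\delta(\x-\x_0)$. Equation~\eqref{dyson} then gives
\be
W(\x_0)=\sum_j\frac{P_j}{p_j(N_0,\theta)},\qquad p_j=|1-N_0\gamma_j(\theta)|^2,
\label{rational}
\ee
where $P_j=\Omega_j^2f_j(\x_0)^2/\Delta_{a,j}$ and
\be
\gamma_j(\theta)=G_j(\x_0,\x_0)/\Delta_{a,j}=A_j+B_je^{2i\theta}+C_je^{-2i\theta}.
\ee
We merge terms with identical $p_j$ and discard those of zero total weight, which exert no potential at all on the test cloud. We assume that, for some $\x_0$, at least one remaining $\gamma_j$ depends on $\theta$. For pumps on one side of the atomic line the weights cannot cancel. The assumption then only says that the nonlocal self-interaction is nonzero at some illuminated point, as it is away from the special radii of Ref.~\cite{Guo2019}.

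As a polynomial in $N_0$, $p_j$ has roots $1/\gamma_j$ and $1/\gamma_j^*$. Two such polynomials share a root only if they coincide. Their coefficients are trigonometric polynomials in $\theta$, so distinct $p_j$ coincide at only finitely many $\theta$ in a period. At all other $\theta$, the poles of Eq.~\eqref{rational} are exactly the roots of the $p_j$.

Now let $\delta$ be a symmetry and let $\gamma_j$ depend on $\theta$. Comparing poles shows that, for all but finitely many $\theta$, $p_j(N_0,\theta+\delta)$ equals one of the $p_i(N_0,\theta)$. Some index $i$ occurs for infinitely many $\theta$, and for that $i$ the equality holds identically. Thus all symmetry translates of $p_j$ belong to a list of at most $K$ functions.

These translates are distinct for shifts that differ modulo $\pi$. Indeed, $p_j$ determines $\Re\gamma_j$ and $|\gamma_j|$, while $\Im\gamma_j$ has a fixed sign by Eq.~\eqref{dyson}. Hence $p_j$ determines $\gamma_j$, and a shift that fixes $p_j$ satisfies $e^{2i\delta}=1$. There are therefore at most $K$ symmetries modulo $\pi$. A finite subgroup of the circle is cyclic, so we conclude that
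\be
\text{the symmetry group is }\mathbb{Z}_{2q}\text{ with }q\le K .
\label{nogo}
\ee
In particular, no finite set of pumps gives a continuous symmetry.

\subsection{Equally spaced pumps}

The bound is attained under the idealization used in Ref.~\cite{Guo2019}: a thin cloud, and mode families with identical couplings and detunings. Families $j$ FSRs apart differ in wavenumber by $j\pi/L$, where $L$ is the cavity length. At a distance $l$ from a mirror they differ in phase by $j\pi l/L$. Sharing the power equally among $K$ consecutive families gives
\be
W_K[\theta;n]=\frac1K\sum_{j=0}^{K-1}W[\theta+j\pi l/L;n],
\label{comb}
\ee
where $W$ is the single-pump potential. If $l/L=p/K$ with $p$ coprime to $K$, the shift $\theta\to\theta+\pi/K$ permutes the terms. The symmetry is then exactly $\mathbb{Z}_{2K}$.

Double pumping at the midplane is the case $K=2$, so its symmetry is $\mathbb{Z}_4$. For example, for $\kappa\to0$ and $\gamma=A+B\cos2\theta$, expanding Eq.~\eqref{rational} gives a leading anisotropy $\frac32PN_0^2B^2\cos4\theta$. At a distance $z_0$ from the midplane even the lowest-order cancellation fails. A fraction $|1+e^{2\pi il/L}|/2=|\sin(\pi z_0/L)|$ of $G_{\rm non}$ remains.

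\section{Self-organization threshold of a moving gas}
\label{threshold}

We now return to one pump and let the trap move at velocity $v$ along $\hat z$. The Galilean transformation $\psi_{\rm lab}(\x,t)=e^{imvz-imv^2t/2}\psi(\x-vt\hat z,t)$ returns Eq.~\eqref{GP}, with
\be
\theta(t)=\theta_0+\nu t,\qquad \nu=kv .
\label{doppler}
\ee
The envelopes also acquire a slow time dependence. For the cavity modes its rate is $v/z_R$, where $z_R$ is the Rayleigh range.

To find the threshold we make the few-momentum-state approximation of Ref.~\cite{Guo2019}, in this section only. The cloud is thin, with normalized transverse profile $\rho(\rr)$, and the envelopes are frozen. The relative density modulation is $2\cos(kx)\Re[X(\rr)e^{ikz}]$, with $X$ slowly varying in space. The unmodulated gas contributes a $\theta$-independent matrix $S$, which we absorb by diagonalizing $\Delta-S$. We take the pump to be red detuned from the resulting modes, so that $w_\mu=-\Delta_\mu/(\Delta_\mu^2+\kappa^2)>0$.

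To first order in $X$, Eq.~\eqref{alpha} gives the potential
\be
\delta W=-\frac{Ng_0^2\Omega^2}{\Delta_a^2}\cos(kx)\sum_\mu w_\mu\Phi_\mu\,\Re\!\int\!\rho X^*u_\mu e^{i\theta}.
\ee
We project Eq.~\eqref{GP} onto $\cos kx\cos kz$ and $\cos kx\sin kz$, and eliminate the imaginary parts of the two amplitudes. This yields
\be
\ddot X+\omega_0^2X=2\omega_0^2\,\mathcal{C}\sum_\mu w_\mu u_\mu e^{i\theta}\,\Re\!\int\!\rho X^*u_\mu e^{i\theta},
\qquad \mathcal{C}=\frac{\omega_rNg_0^2\Omega^2}{\Delta_a^2\omega_0^2}.
\label{linear}
\ee
Here $\omega_0$ is the frequency of the free density wave, taken uniform over the cloud. It equals $2\omega_r$ for an ideal gas.

\subsection{Critical velocity}

In terms of $Z=Xe^{-i\theta}$, Eq.~\eqref{linear} has constant coefficients. A wave locked to the mirrors is a solution $Z=e^{\Gamma t}Z_0(\rr)$ with real $\Gamma$. Multiplying its equation by $\rho Z_0^*$, integrating, and taking the real part, we find
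\be
(\Gamma^2-\nu^2+\omega_0^2)\int\!\rho|Z_0|^2=2\omega_0^2\,\mathcal{C}\sum_\mu w_\mu\Big(\Re\!\int\!\rho Z_0^*u_\mu\Big)^2\ge0 .
\ee
A locked wave thus requires $\Gamma^2\ge\nu^2-\omega_0^2$. The coupled part of the problem closes on the span of the $u_\mu$, so the exponents vary continuously with pump power. It follows that the first instability cannot be a locked wave when
\be
v>v_c=\omega_0/k .
\label{vc}
\ee
It must instead occur through a complex-conjugate pair of exponents, whose solutions share one growth rate and carry an arbitrary phase. The velocity $v_c$ is independent of the cavity spectrum and of the position of the cloud.

\subsection{Solution for a rigid envelope}

For spatially uniform $X$, the ansatz of Ref.~\cite{Guo2019}, we can solve the problem completely. Averaging Eq.~\eqref{linear} over $\rho$ gives
\be
\ddot X+\omega_0^2(1-a)X=\omega_0^2\,b\,e^{2i\theta}X^*,\qquad
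a=\mathcal{C}\sum_\mu w_\mu|\bar u_\mu|^2,\quad b=\mathcal{C}\sum_\mu w_\mu\bar u_\mu^2,
\ee
with $\bar u_\mu=\int\rho u_\mu$. The ratio of nonlocal to local interaction, $\beta=|b|/a\le1$, is independent of pump power. At rest, the phase is free only if $\beta=0$. We consider $\beta>0$.

Write $\xi=\omega_0^2(1-a)$ and $c=\omega_0^2\beta a$, and absorb half the phase of $b$ into $Z$. Then $[(\partial_t+i\nu)^2+\xi]Z=cZ^*$. Its frequencies $\omega$ satisfy $[(\omega+\nu)^2-\xi][(\omega-\nu)^2-\xi]=c^2$, so
\be
\omega^2=\nu^2+\xi\pm\sqrt{4\nu^2\xi+c^2}.
\label{roots}
\ee
At $a=0$ these roots are $(\nu\pm\omega_0)^2$. Their product is $(\nu^2-\xi)^2-c^2$.

For $\nu<\omega_0$, both roots remain positive until $\xi-c=\nu^2$, where one changes sign and a locked wave grows. For $\nu>\omega_0$ we have $\nu^2-\xi-c=\nu^2-\omega_0^2+\omega_0^2a(1-\beta)>0$. Neither root can then vanish, and instability begins at the first zero of the discriminant. The threshold is therefore
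\be
a_c=\begin{cases}
\dfrac{1-v^2/v_c^2}{1+\beta}, & v<v_c\quad\text{(locked phase)},\\[3mm]
\dfrac{2}{1+\sqrt{1-\beta^2v_c^2/v^2}}, & v>v_c\quad\text{(free phase)}.
\end{cases}
\label{ac}
\ee
Just above the second threshold the frequencies are $\pm\omega_1\pm i\Gamma$, and the growing solutions are
\be
X=e^{\Gamma t}\big[X_0e^{i(\nu-\omega_1)t}+\varepsilon X_0^*e^{2i\theta_0}e^{i(\nu+\omega_1)t}\big].
\label{growing}
\ee
The complex amplitude $X_0$ is arbitrary. At threshold $\omega_1^2=\nu^2-c^2/4\nu^2$ and $|\varepsilon|=c/[2\nu(\nu+\omega_1)]$. For $v\gg v_c$ the wave travels with the gas, up to a drift $\nu-\omega_1\simeq c^2/8\nu^3$ that is the same for every phase. The mirror position appears only in the small, rapidly oscillating second term.

\section{Emergent $U(1)$ symmetry above threshold}
\label{above}

We now drop the approximations of Sec.~\ref{threshold} and treat Eq.~\eqref{GP} in three dimensions, with all momentum states and the full matrix $S$.

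The gas starts at $t\to-\infty$ in a stationary state $\psi_0$ of the unpumped trap. We call $\Omega^2$, $V_p$, $f$, $\Re u_\mu$ and $\Im u_\mu$ the controls. We assume that they are analytic in a strip $|\Im t|<\tau_0$, and bounded there together with two spatial derivatives. We also assume that $\Omega^2$ and $V_p$ vanish in this norm faster than any exponential as $\Re t\to-\infty$. An error-function ramp and Gaussian probe pulses satisfy these conditions. The controls are held fixed as $\nu$ increases. For the mode envelopes this is the limit of large $kz_R$, which is the ratio of $\nu$ to their rate of change.

\subsection{Averaged dynamics}

Replacing $W$ in Eq.~\eqref{GP} by
\be
\overline W[n]=\frac1\pi\int_0^\pi d\theta\,W[\theta;n]
\label{avg}
\ee
gives an equation that is exactly $U(1)$ symmetric, to all orders in $S$. Equation~\eqref{avg} is the $K\to\infty$ limit of the optimal scheme in Eq.~\eqref{comb}. To lowest order it replaces $G$ by $G_{\rm loc}$, which is the ideal double-pump interaction at the same total power.

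Fix an observation time $t_*$. We assume that the averaged solution $\bar\psi$ does not collapse, meaning that it stays in the Sobolev space $H^2$ up to some $T>t_*$. The Appendix shows that
\be
\sup_{\theta_0}\,\sup_{t\le T}\|\psi(t)-\bar\psi(t)\|_{H^2}\to0\qquad(\nu\to\infty).
\label{converge}
\ee
The true gas therefore develops the same density wave as the symmetric model. This alone would still allow slow pinning forces at some finite order in $1/\nu$. We next show that their effect vanishes at every order.

\subsection{Exponential suppression of symmetry breaking}

By Eq.~\eqref{doppler}, a change of $\theta_0$ can be undone by shifting the origin of time. The mirror position can thus be detected only through its timing relative to the controls, and these hardly change in one Doppler period.

To make this precise, let $\psi_s(t;\vartheta)$ solve Eq.~\eqref{GP} with the controls evaluated at $t+s$ and with $\theta=\vartheta+\nu(t-t_*)$. For a bounded operator $\hat O$, such as a Fourier component of the density, let $\mathcal{A}(s,\vartheta)$ be its expectation value in $\psi_s(t_*;\vartheta)$. For real $s$, the function $t\mapsto\psi_s(t-s;\vartheta)$ solves the original problem with $\theta_0=\vartheta-\nu(t_*+s)$. Hence, exactly,
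\be
\langle\hat O\rangle(t_*+s;\theta_0)=\mathcal{A}\big(s,\theta_0+\nu t_*+\nu s\big).
\label{identity}
\ee

The function $\mathcal{A}$ has period $\pi$ in $\vartheta$. The shift $s$ enters neither the kinetic energy nor the fast phase, so it can be made complex at a cost that does not grow with $\nu$. The Appendix proves that there are $\tau>0$ and $\nu_0$ with the following property. For every $\nu\ge\nu_0$, $\mathcal{A}$ is analytic on the square $|\Re s|,|\Im s|\le\tau$ and is bounded there by $M=2\|\hat O\|$.

We remove the micromotion seen in Eq.~\eqref{growing} with a short Gaussian exposure,
\be
I(\theta_0)=\int_{-\tau}^{\tau}ds\,h(s)\,\langle\hat O\rangle(t_*+s;\theta_0),\qquad
h(s)=\sqrt{\frac{\nu}{\pi\tau}}\,e^{-\nu s^2/\tau}.
\label{exposure}
\ee
Its duration $\sqrt{\tau/2\nu}$ tends to zero at large $\nu$. By Eq.~\eqref{converge}, $I$ tends to the instantaneous expectation value in $\bar\psi(t_*)$, so the exposure does not wash out the density wave.

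Expand $\mathcal{A}=\sum_q\mathcal{A}_q(s)e^{2iq\vartheta}$. The Fourier coefficients of $I(\theta_0)$ are
\be
I_q=e^{2iq\nu t_*}\int_{-\tau}^{\tau}ds\,h(s)\mathcal{A}_q(s)e^{2iq\nu s}.
\ee
For $q>0$ we deform the contour onto the other three sides of the rectangle with corners $\pm\tau$ and $\pm\tau+i\tau$. At $s=x+iy$ we have $|h(s)|=h(x)e^{\nu y^2/\tau}\le h(x)e^{\nu y}$. Parseval's identity and the Cauchy-Schwarz inequality give
\be
\sum_{q\ge1}|\mathcal{A}_q(s)|e^{-2q\nu y}\le\frac{M}{\sqrt{e^{4\nu y}-1}} .
\ee
Take $\nu\tau\ge1$. The top side contributes at most $Me^{\nu\tau}(e^{4\nu\tau}-1)^{-1/2}\le1.01Me^{-\nu\tau}$ to $\sum_{q\ge1}|I_q|$. Each vertical side contributes at most
\be
Mh(\tau)\int_0^\infty\frac{e^{\nu y}\,dy}{\sqrt{e^{4\nu y}-1}}
=\frac{Mh(\tau)}{\nu}\int_0^1\frac{dw}{\sqrt{1-w^4}}
\le\frac{\sqrt\pi}{2}Me^{-\nu\tau}.
\ee
The terms with $q<0$ are bounded in the same way in the lower half plane. Adding all contributions gives
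\be
|I(\theta_0)-I_0|\le6Me^{-\nu\tau},
\label{filter}
\ee
where $I_0$ is independent of $\theta_0$. We thus obtain our main result: for all sufficiently large $v$,
\be
\boxed{\;\sup_{\theta_0}|I(\theta_0)-I_0|\le12\,\|\hat O\|\,e^{-kv\tau}\;}
\label{main}
\ee
with $\tau>0$ independent of $v$ and of $\hat O$.

No smallness of the pump power, the contact interaction or $S$ was assumed. Nor did we use any special property of the mode profiles. The result therefore covers nonideal confocal cavities at any longitudinal position, as well as the $M/N$ geometries of Refs.~\cite{Guo2019,Marsh}. Since $V_p$ is included, it also covers the response to a probe. The constants are independent of $N$ at fixed $Ng_0^2$ and $U$.

\subsection{Beyond mean field}

The same argument applies when fluctuations select the phase, and it then gives explicit constants. We use the atom-only master equation of Ref.~\cite{Jager} in its adiabatic limit,
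\be
\dot\varrho=-i[H_{\rm at},\varrho]+\mathcal{L}(t,\theta)\varrho,\qquad
\mathcal{L}\varrho=-i[H_{\rm opt},\varrho]+\kappa\sum_\mu\big(2\hat\alpha_\mu\varrho\hat\alpha_\mu^\dagger-\{\hat\alpha_\mu^\dagger\hat\alpha_\mu,\varrho\}\big).
\label{master}
\ee
The operators $\hat\alpha_\mu$ and $\hat J_\mu$ are given by Eq.~\eqref{alpha} with $n=\sum_i\delta(\x-\hat\x_i)$, and
$H_{\rm opt}=\sum_i\Omega^2f(\hat\x_i)^2/\Delta_a+\sum_\mu\hat J_\mu\Re\hat\alpha_\mu$.
The Hamiltonian $H_{\rm at}$ of the trapped atoms is arbitrary, and the atoms may be bosons or fermions. The initial state is any state commuting with $H_{\rm at}$, such as a thermal state.

The generator $\mathcal{L}$ is bounded in trace norm, proportional to $\Omega^2$, and of period $\pi$ in $\theta$. Choose $\tau<\tau_0$ such that $\Delta\pm i\kappa-S$ has a uniformly bounded inverse for $|\Im t|\le\tau$. Any sufficiently small $\tau$ will do, and for frozen envelopes any $\tau<\tau_0$ will do. We define $\varrho_s$ by shifting the controls as before. Its Dyson series in the interaction picture converges and is analytic in $s$, because $\|\mathcal{L}\|$ is integrable at early times.

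For $s=x+iy$ we write $\mathcal{L}(t+s)=\mathcal{L}(t+x)+[\mathcal{L}(t+s)-\mathcal{L}(t+x)]$. Without the bracket the evolution is completely positive and trace preserving, so it contracts the trace norm. Duhamel's formula and Gronwall's inequality then give $\|\varrho_s(t_*)\|_1\le e^D$ on the square, with
\be
D=\sup_{|y|\le\tau}\int_{-\infty}^{t_*+\tau}dt\,\max_\theta\|\mathcal{L}(t+iy,\theta)-\mathcal{L}(t,\theta)\| .
\ee
Equation~\eqref{filter} thus holds with $M=e^D\|\hat O\|$ for every $\nu\ge1/\tau$. Taking $\hat O$ to be the projector onto an interval of density wave phases shows that the whole shot-to-shot phase distribution is exponentially insensitive to the mirror position.

As an example, take frozen envelopes and $\Omega^2(t)\propto[1+\mathrm{erf}(t/t_r)]/2$. Let $\lambda_f=\max_\theta\|\mathcal{L}\|$ at the final power. The derivative of the ramp has absolute integral $e^{y^2/t_r^2}$ along $\Im t=y$. Choosing $\tau=t_r$ gives $D\le\lambda_f\int_0^{t_r}e^{y^2/t_r^2}dy<\frac32\lambda_ft_r$, and so
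\be
|I(\theta_0)-I_0|\le6\,\|\hat O\|\exp\!\big[-(kv-\tfrac32\lambda_f)\,t_r\big].
\label{quantum}
\ee
This bound does not grow with the observation time $t_*$.

\section{Experimental considerations}
\label{experiment}

For $^{87}$Rb at 780~nm, $v_c\simeq5.9$~mm/s. At $v=10v_c$ we have $\nu=2\pi\times75$~kHz, far below the cavity detuning of $2\pi\times50$~MHz used in Ref.~\cite{Guo2021}. Corrections to adiabatic elimination, which we have not treated, are of relative order $\nu/|\Delta_\mu|\sim10^{-3}$. In 5~ms the gas travels 0.3~mm, compared with $z_R=5$~mm. The pump must illuminate this path and be perpendicular to it.

At this velocity, Eqs.~\eqref{ac} and \eqref{growing} give $a_c-1$ and $|\varepsilon|$ below $0.3\%$, and a drift below 1~Hz, even in the worst case $\beta=1$. The growth rates of the two quadratures are exactly equal. By comparison, double pumping at the offset $z_0=240~\mu$m reported in Ref.~\cite{Guo2019} would leave $7.5\%$ of the nonlocal interaction as a static pinning term.

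The phase can still be imaged holographically. Since $\alpha_\mu\propto\Re[X^*\bar u_\mu e^{i\theta}]$, the local and nonlocal parts of the forward emission are proportional to $Xe^{-i\theta}$ and $X^*e^{i\theta}$. A local oscillator offset by $\nu$ selects one of them.

The results have three limitations. First, the cavity length restricts the duration of a run. Second, the proof of Eq.~\eqref{main} gives no useful numerical values for $\tau$ and $\nu_0$, which depend on the ramp and on $T$. Equation~\eqref{quantum} is explicit, but $\lambda_f$ grows with $N$. The velocity scale quoted above therefore rests on the threshold calculation. Third, we bound symmetry breaking and not heating. Velocities at which $2kv$ is resonant with the excitation of higher momentum states should be avoided.

\section{Conclusions and outlook}

For a gas at rest, $K$ pump frequencies can raise the symmetry of the density wave to $\mathbb{Z}_{2K}$ and no further. The double-pump scheme has $\mathbb{Z}_4$ symmetry once scattering between modes is included. Uniform motion removes this restriction with a single pump. The phase is free at threshold for every $v>v_c$, and above threshold the slow dynamics is symmetric up to terms exponentially small in $v$. No special radius, special plane or balancing of pump powers is needed.

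Because the symmetry holds to all orders in the dispersive coupling, the scheme may allow the phonon experiments of Ref.~\cite{Guo2021} to be extended to deep lattices and to three-dimensional clouds. It remains open whether Eq.~\eqref{quantum} has a version uniform in $N$, and whether the averaged model exhibits the fluctuation-driven transition of Ref.~\cite{Gopalakrishnan}.

\appendix
\section{Analytic dependence on the time shift}

Here we prove Eq.~\eqref{converge} and the stated properties of $\mathcal{A}$. We replace $\psi^*$ by an independent function $\tilde\psi$ and set $n=N\tilde\psi\psi$ and $W=\tilde\phi\phi/\Delta_a$. The field $\tilde\phi$ is given by Eqs.~\eqref{field} and \eqref{alpha} with $\kappa\to-\kappa$. We continue $\Phi_\mu$ in time through $\Re u_\mu$ and $\Im u_\mu$. The pair $Y=(\psi,\tilde\psi)$ obeys
\be
\dot Y=QY+F(t,\theta,Y),\qquad Q=\mathrm{diag}(-iH_0,iH_0),\qquad
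F=(U\tilde\psi\psi+V_p+W)\,(-i\psi,i\tilde\psi).
\ee
We use the norm $\|Y\|=\max\{\|(H_0+i)\psi\|_2,\|(H_0+i)\tilde\psi\|_2\}$. It is equivalent to the $H^2$ norm, dominates the $L^2$ norm, and is preserved by $e^{Qt}$. Let $\bar Y=(\bar\psi,\bar\psi^*)$, and let $\bar F$ be the average of $F$ over $\theta$.

Consider the region $t\le T$, $|s|\le s_0$, $\|Y-\bar Y(t)\|\le r$. At its center, $\Delta\pm i\kappa-S$ has an inverse of norm at most $1/\kappa$. We choose $s_0<\tau_0/2$ and $r\le0.4$ so small that $S$ changes by less than $\kappa/2$ throughout the region with doubled radii. The inverses there have norm at most $2/\kappa$. The space $H^2(\mathbb{R}^3)$ is an algebra, and multiplication by a bounded function with two bounded derivatives is a bounded operator on it. Hence $F(t+s,\theta,Y)$ is analytic in $(s,Y)$ and uniformly bounded in the doubled region. Cauchy's estimate gives a Lipschitz constant $\Lambda$ in $Y$ on the original region. Since the explicitly time-dependent terms decay faster than any exponential, it also gives
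\be
\|F(t+s,\theta,\bar Y(t))-F(t,\theta,\bar Y(t))\|\le C|s|\,e^{2\Lambda(t-T)} .
\label{cauchy}
\ee
None of these constants involves $\nu$.

Write $Y_s=\bar Y+\eta$ and $\theta'=\vartheta+\nu(t'-t_*)$. Then
\be
\eta(t)=\int_{-\infty}^tdt'\,e^{Q(t-t')}\big[F(t'+s,\theta',\bar Y+\eta)-F(t'+s,\theta',\bar Y)\big]+R_1(t)+R_2(t),
\label{fixed}
\ee
where $\bar Y$ and $\eta$ in the integrands are evaluated at $t'$, and
\begin{align}
R_1(t)&=\int_{-\infty}^tdt'\,e^{Q(t-t')}\big[F(t'+s,\theta',\bar Y)-F(t',\theta',\bar Y)\big],\\
R_2(t)&=\int_{-\infty}^tdt'\,e^{Q(t-t')}\big[F(t',\theta',\bar Y)-\bar F(t',\bar Y)\big].
\end{align}
Define $\|\eta\|_*=\sup_{t\le T}e^{2\Lambda(T-t)}\|\eta(t)\|$. On the ball $\|\eta\|_*\le r$, the integral in Eq.~\eqref{fixed} vanishes at $\eta=0$ and has Lipschitz constant $\Lambda/2\Lambda=1/2$. Equation~\eqref{cauchy} gives $\|R_1\|_*\le C|s|/2\Lambda$.

For $R_2$ we use the standard averaging argument. The function $g(t',\theta)=e^{-Qt'}[F(t',\theta,\bar Y)-\bar F(t',\bar Y)]$ is continuous, has zero mean in $\theta$, and decays faster than any exponential as $t'\to-\infty$. The contribution of $t'<-T_1$ to $\|R_2\|_*$ is therefore arbitrarily small for large $T_1$, uniformly in $\nu$ and $\vartheta$. We divide the remaining interval into periods of length $\pi/\nu$. Freezing the first argument of $g$ makes the integral over each full period vanish. The total error is at most $T+T_1$ times the modulus of continuity of $g$ at scale $\pi/\nu$, plus $O(1/\nu)$ from the last incomplete period. Thus $\|R_2\|_*\to0$ as $\nu\to\infty$, uniformly in $\vartheta$.

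Now choose $\tau$ with $2\tau<s_0$, $C\tau/\Lambda\le r/4$ and $t_*+\tau\le T$. Choose $\nu_0$ so that $\|R_2\|_*\le r/4$ for $\nu\ge\nu_0$. For $|s|<2\tau$, Eq.~\eqref{fixed} is a contraction of the ball into itself, and its fixed point satisfies
\be
\|\eta\|_*\le2\big(\|R_1\|_*+\|R_2\|_*\big)\le r .
\ee
At $s=0$ we have $R_1=0$, which proves Eq.~\eqref{converge}. The iterates are analytic in $s$, continuous and periodic in $\vartheta$, and converge uniformly, so $Y_s$ has the same properties. Consequently $\mathcal{A}=\int\tilde\psi_s\hat O\psi_s$, evaluated at $t_*$, is analytic for $|s|<2\tau$. This disk contains the required square, and on it $|\mathcal{A}|\le(1+r)^2\|\hat O\|\le2\|\hat O\|$.

Finally, the same contraction can be centered on $(\psi_0,\psi_0^*)$ and restricted to sufficiently early times, with any weight $e^{-\lambda t}$, $\lambda\ge2\Lambda$. For each of the original, shifted and averaged equations, it gives a unique solution approaching the initial state as $O(e^{2\Lambda t})$. That solution approaches it faster than any exponential. This is the meaning of the initial condition, and the uniqueness justifies Eq.~\eqref{identity}. It also shows that $\tilde\psi_s=\psi_s^*$ for real $s$.

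\end{document}
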